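# Quantum limits of cutting-and-stacking skew products: a proof by rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Krüger, Schubert and Troubetzkoy proved that the ergodic measures of a cutting-and-stacking map, and convex combinations of two of them, appear as quantum limits of an associated torus map. They also determined when the density can be positive. We give a one-page proof that uses no ergodic theorem and treats all their cases with one construction. The proof applies to every invariant measure $\mu$, and shows that $\mu$ appears with density $c$ if and only if $c\mu$ is dominated by Lebesgue measure. A further short computation shows that the eigenfunctions converge in phase space to $dp\times\mu$.

## 1. Setting and results

### 1.1. Definitions

We work in the setting of [1]. Write $e(x)=e^{2\pi ix}$, and let $\lambda$ be Lebesgue measure on $[0,1)=\mathbb R/\mathbb Z$.

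**The map.** Let $f$ be obtained by cutting and stacking. At stage $n$, the interval $[0,1)$ is partitioned into finitely many half-open intervals $I_{ij}$, $1\le j\le h_i$, called *levels*. The levels $I_{i1},\dots,I_{ih_i}$ form the $i$-th *stack* and have a common length $w_i$. For $j<h_i$, the map $f$ translates $I_{ij}$ onto $I_{i,j+1}$. Each stage extends the map of the previous stage, and $\sum_iw_i\to0$ as $n\to\infty$.

Thus $f$ is injective and defined $\lambda$-almost everywhere. An *invariant measure* is an $f$-invariant Borel probability measure carried by the domain of $f$. Since $f$ has no periodic points, invariant measures have no atoms, so conventions about endpoints do not matter.

**Discretisation.** Identify $Q\in\mathbb Z_N=\{0,\dots,N-1\}$ with the grid point $Q/N$, and choose a stage $n=n(N)$. Let $K_i$ be the least number of grid points in a level of stack $i$, so that $K_i\ge\lfloor Nw_i\rfloor$. For $1\le r\le K_i$, the $r$-th *strand* of stack $i$ consists of the $r$-th grid points from the left in $I_{i1},\dots,I_{ih_i}$, in that order. Strands are the "internal orbit segments" of [1].

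Maps $f_N:\mathbb Z_N\to\mathbb Z_N$ form a *proper approximating family* if

- $n(N)\to\infty$ and $N\min_iw_i\to\infty$;
- $f_N$ sends each point of a strand to the next one, and the last point to the first point of some strand.

Each level contains at most one *spare* grid point, lying on no strand. Our proofs work however $f_N$ is defined at spare points, and in particular for the rule used in [1]. See Section 4.

**Quantisation.** The torus map $F(p,q)=(p+2q,f(q))$ is quantised by the operators
$$U_N\mathbf 1_Q=e(-Q^2/N)\,\mathbf 1_{f_N(Q)},$$
where $(\mathbf 1_Q)$ is the standard orthonormal basis of $\ell^2(\mathbb Z_N)$.

**Limits and densities.** A unit vector $\psi$ has position distribution $\nu_\psi=\sum_Q|\psi(Q)|^2\delta_{Q/N}$. Let $\mathcal F_N$ be orthonormal sets of eigenfunctions of $U_N$, nonempty for infinitely many $N$. They *converge to $\mu$* if, for each continuous $g$, we have $\int g\,d\nu_\psi\to\int g\,d\mu$ uniformly in $\psi\in\mathcal F_N$. Their *density* is $\lim|\mathcal F_N|/N$. The measure $\mu$ *appears as a quantum limit* if such sets exist for some proper approximating family. Convergence on the whole torus is treated in Theorem 2.

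Convergence of a family of cycles $C$ of the maps $f_N$ is defined in the same way, using the uniform probability measures $\nu_C$. Its *$\beta$-density* is the limit of $N^{-1}$ times the total length of its cycles in $\mathbb Z_N$. The *$\alpha$-density* counts just one cycle for each $N$. Upper densities are defined with $\limsup$.

### 1.2. The known theorem

The main theorem of [1] is the following. It is numbered Theorem 4 there, although its proof is headed "Theorem 3".

**Theorem A** (Chang, Krüger, Schubert, Troubetzkoy).

(a) *An absolutely continuous ergodic measure appears as a quantum limit with positive $\alpha$- and $\beta$-density, and with density one if it is $\lambda$.*

(b) *A nonatomic singular ergodic measure appears as a quantum limit, necessarily with zero $\alpha$- and $\beta$-density.*

(c) *If $\mu_1,\mu_2$ are absolutely continuous ergodic measures and $0<t<1$, then $t\mu_1+(1-t)\mu_2$ appears as a quantum limit with positive $\alpha$- and $\beta$-density.*

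(d) *If $\mu_1,\mu_2$ are ergodic, at least one of them is singular, and $0<t<1$, then $t\mu_1+(1-t)\mu_2$ appears as a quantum limit, necessarily with zero $\alpha$- and $\beta$-density.*

The quantisation goes back to Marklof and Rudnick [2], who proved quantum unique ergodicity when $f$ is an irrational rotation. There are related results for linear parabolic maps, by Ferrari-Dominguez [3], and for cycles of discretised generic homeomorphisms, by Guihéneuf [4]. Neither covers the maps considered here.

The only proof of Theorem A that I know is the original one. It shadows orbits of typical points, which are supplied by the ergodic theorem. For positive density it introduces "$\varepsilon$–$q$-good" stacks and lets both parameters vary slowly. For singular measures it invokes a symbolic model, Poincaré recurrence and an Egorov theorem. Convex combinations require a further gluing construction.

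### 1.3. What is new

The simplification is that no individual strand needs to resemble $\mu$. If we take from each stack a number of strands proportional to the $\mu$-mass of its base, then their union resembles $\mu$ automatically. This replaces all the steps just listed by one rounding, and it proves more.

**Theorem 1.** *Let $\mu$ be any invariant measure, and let $0\le c\le1$.*

(i) *If $c\mu\le\lambda$, there is a proper approximating family $f_N$ with a cycle $C_N$, for every large $N$, such that $|C_N|/N\to c$ and $\nu_{C_N}\to\mu$. The cycle $C_N$ carries $|C_N|$ orthonormal eigenfunctions, and these converge to $\mu$. Thus $\mu$ appears as a quantum limit with $\alpha$- and $\beta$-density $c$.*

(ii) *Conversely, for any approximating family, if a family of eigenfunctions or of cycles converges to $\mu$ and has upper density $c$, then $c\mu\le\lambda$.*

So the largest possible density is $1/\|d\mu/d\lambda\|_\infty$ when $\mu$ is absolutely continuous with bounded derivative, and is zero otherwise.

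The argument in [1] follows only position distributions, but the introduction of [1] also reads Theorem A as a statement about $dp\times\mu$ on the torus. We prove that form too. Here $\operatorname{Op}_N$ is Weyl quantisation, recalled in Section 3.

**Theorem 2.** *For the cycles $C_N$ constructed in the proof of Theorem 1(i), and every $a\in C^\infty(\mathbb T^2)$,*
$$\langle\psi,\operatorname{Op}_N(a)\psi\rangle\longrightarrow\iint a(p,q)\,dp\,d\mu(q),$$
*uniformly over unit eigenfunctions $\psi$ of $U_N$ supported on $C_N$.*

**Borrowed ideas.** Joining strands into cycles, and using eigenfunctions supported on cycles, are ideas from [1]. Describing an invariant measure by the masses of the bases of towers is standard; see [5]. Part (ii) sharpens the trace argument of [1, Theorem 2], which bounds the density by the volume of the support. The use of Gauss sums in Section 3 follows [2], and we bound them by Weyl's differencing method. No result from these papers is assumed.

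## 2. Proof of Theorems 1 and A

**Cycles carry eigenfunctions.** Let $C$ be a cycle of $f_N$. Then $U_N$ restricts to a unitary operator on $\ell^2(C)$, so this space has an orthonormal basis of $|C|$ eigenfunctions. The equation $U_N\psi=z\psi$, where $|z|=1$, reads
$$z\,\psi(f_N(Q))=e(-Q^2/N)\,\psi(Q)\qquad(Q\in C).\tag{1}$$
Hence $|\psi|$ is constant on $C$, and $\nu_\psi=\nu_C$. It therefore suffices to prove (i) for cycles and (ii) for eigenfunctions.

**Proof of Theorem 1(i).** Let $n(N)\to\infty$ so slowly that, for large $N$, every width satisfies $w_i\ge1/\log N$. Then $N\min_iw_i\to\infty$, there are at most $\log N$ levels, and $\varepsilon_N:=\max_iw_i\to0$.

Since $f^{-1}(I_{i,j+1})=I_{ij}$, all levels of stack $i$ have the same $\mu$-mass $m_i$. Put
$$c_N=\max(c,\,1/\log N),\qquad L_i=\lfloor c_NNm_i\rfloor .$$
Both $cm_i$ and $m_i/\log N$ are at most $w_i$. Hence $L_i\le\lfloor Nw_i\rfloor$, and stack $i$ has at least $L_i$ strands.

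List the first $L_1$ strands of stack 1 from left to right, then the first $L_2$ strands of stack 2, and so on. Join them in this cyclic order into one cycle $C_N$, and close every other strand on itself. This defines a proper approximating family, and

$$\text{every level } I \text{ contains exactly } \lfloor c_NN\mu(I)\rfloor \text{ points of } C_N.$$

Give each point of $C_N$ the mass $1/(c_NN)$. Each level then receives its $\mu$-mass, less a rounding error smaller than $1/(c_NN)\le(\log N)/N$. If $g$ is continuous with modulus of continuity $\omega$, summing over the levels gives
$$\Bigl|\frac1{c_NN}\sum_{Q\in C_N}g(Q/N)-\int g\,d\mu\Bigr|\le\omega(\varepsilon_N)+\|g\|_\infty\frac{(\log N)^2}{N}\longrightarrow0.\tag{2}$$
Taking $g=1$ shows that $|C_N|\sim c_NN$. Hence $|C_N|/N\to c$, and (2) says that $\nu_{C_N}\to\mu$. ∎

**Proof of Theorem 1(ii).** Bessel's inequality, applied to $\mathbf 1_Q$, gives $\sum_{\psi\in\mathcal F_N}|\psi(Q)|^2\le1$. So for continuous $g\ge0$,
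$$\frac1N\sum_{\psi\in\mathcal F_N}\int g\,d\nu_\psi\le\frac1N\sum_{Q\in\mathbb Z_N}g(Q/N).$$
Along a subsequence with $|\mathcal F_N|/N\to c$, this becomes $c\int g\,d\mu\le\int g\,d\lambda$. ∎

**Proof of Theorem A.** Suppose that $\mu=\rho\lambda$ is ergodic. Since $f$ is an injective piecewise translation preserving $\mu$, we have $\rho\circ f=\rho$ almost everywhere. By ergodicity, $\rho$ equals a constant $R\ge1$ almost everywhere on $\{\rho>0\}$, so $\mu\le R\lambda$. Theorem 1(i) with $c=1/R$ gives (a), and $R=1$ when $\mu=\lambda$.

In (c) the combination is at most $\max(R_1,R_2)\lambda$, so Theorem 1(i) again applies with some $c>0$.

The measures in (b) and (d) appear as quantum limits by Theorem 1(i) with $c=0$. They are not absolutely continuous, so Theorem 1(ii) excludes every positive density. ∎

## 3. Proof of Theorem 2

Weyl quantisation sends the character $e(kp+\ell q)$ to the unitary operator
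$$(T_{k,\ell}\psi)(Q)=e\bigl(\ell(Q+k/2)/N\bigr)\,\psi(Q+k),$$
and extends to smooth functions through their absolutely convergent Fourier series. It is therefore enough to treat characters. The case $k=0$ is Theorem 1(i). Since $T_{k,\ell}^*=T_{-k,-\ell}$, it remains to show that $\langle\psi,T_{k,\ell}\psi\rangle\to0$ for fixed $k\ge1$ and $\ell$.

Fix a level in a stack of height $h$, and note that $h\le\log N$. The points of $C_N$ in this level form an interval $B$ of integers. Suppose that $Q,Q+1\in B$. The strands were joined from left to right, so the cycle leads from $Q$ to $Q+1$ in exactly $h$ steps. These steps start at points $Q+d_0,\dots,Q+d_{h-1}$, where the integers $d_j$ depend only on the level. By (1),
$$\psi(Q+1)=z^{-h}\,e\Bigl(-\frac1N\sum_{j=0}^{h-1}(Q+d_j)^2\Bigr)\psi(Q).$$
Apply this $k$ times. For $Q$ in the interval $J=B\cap(B-k)$ we get
$$\overline{\psi(Q)}\,(T_{k,\ell}\psi)(Q)=|C_N|^{-1}\,e(-khQ^2/N+uQ+v),$$
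with real $u,v$ independent of $Q$.

Let $S=\sum_{Q\in J}e(-khQ^2/N+uQ)$, and write $\|x\|$ for the distance from $x$ to $\mathbb Z$. Expanding $|S|^2$ and summing geometric series gives
$$|S|^2\le\sum_{|d|<N}\Bigl|\sum_{Q\in J\cap(J-d)}e(-2khdQ/N)\Bigr|\le\sum_{|d|<N}\min\Bigl(N,\frac1{2\|2khd/N\|}\Bigr).$$
For $|d|<N$, the number $2khd$ takes each residue modulo $N$ at most $4kh$ times. Therefore
$$|S|^2\le4kh\Bigl(N+\sum_{1\le r\le N/2}\frac Nr\Bigr)=O_k\bigl(N(\log N)^2\bigr).$$

There are at most $k$ points in $B\setminus J$, and each contributes at most $1/|C_N|$ in absolute value to $\langle\psi,T_{k,\ell}\psi\rangle$. There are at most $\log N$ levels, and $|C_N|\ge N/(2\log N)$ for large $N$. Hence, uniformly in $\psi$,
$$\langle\psi,T_{k,\ell}\psi\rangle=O_k\bigl(N^{-1/2}(\log N)^3\bigr)\longrightarrow0.\qquad∎$$

If $a$ depends only on $q$, then $\operatorname{Op}_N(a)$ is multiplication by $a(Q/N)$. So eigenfunctions converging on the torus to a measure with $q$-marginal $\mu$ also converge to $\mu$ in the sense of Section 1, and Theorem 1(ii) applies to them. Thus all of Theorem A, including the zero-density assertions, holds on the torus with $dp\times\mu$ in place of $\mu$.

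## 4. A remark on spare points

This section concerns only the definition of $f_N$, and is not needed for the proofs above.

In [1], a spare point $x$ is sent to the grid point nearest to $f(x)$. With this rule our maps are approximations of exactly the kind constructed in [1, §4.1], and $|f_N-f|\le1/N$ outside the top levels. As [1] notes, the rule need not give a permutation, so $U_N$ need not be unitary on all of $\ell^2(\mathbb Z_N)$. Leaving the spare points fixed gives a permutation, but loses the estimate at those points.

A small shift of the strands gives unitarity and uniform approximation together. Put $\eta_N=(\log N)/N$. Divide the grid into consecutive blocks, one for each level, in the left-to-right order of the levels. A level of stack $i$ gets $\lfloor Nw_i\rfloor$ points, and one top level also gets the surplus of fewer than $\log N$ points. The boundaries of each block are then within $\eta_N$ of those of its level.

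Form the strands from the blocks, join them as before, and leave the surplus points fixed. Now $f_N$ is a permutation, so $U_N$ is unitary. Sections 2 and 3 apply with points counted in blocks, and with $\omega(\varepsilon_N+\eta_N)$ in (2).

Let $\mathbb S$ be the singular set, which contains the endpoints of the top levels and all points where $f$ is undefined or discontinuous. Suppose that a grid point $x$ has distance greater than $\varepsilon_N+\eta_N$ from $\mathbb S$. Then $x$ lies in the block of a non-top level $I$, on which $f$ is translation by some $\tau$. On the $(\varepsilon_N+\eta_N)$-neighbourhood of $x$, the function $f(y)-y$ is continuous and takes countably many values, so it is constant. This neighbourhood meets $I$, so $f(x)=x+\tau$. Comparing the left ends of the blocks with those of the levels gives $|f_N(x)-f(x)|\le2\eta_N\to0$.

## References

[1] C.-H. Chang, T. Krüger, R. Schubert, S. Troubetzkoy, *Quantisations of piecewise affine maps on the torus and their quantum limits*, arXiv:0704.2692 (April 2007). All numbering and comparisons refer to this version. I have not consulted the journal version, *Quantisations of piecewise parabolic maps on the torus and their quantum limits*, Comm. Math. Phys. 282 (2008).

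[2] J. Marklof, Z. Rudnick, *Quantum unique ergodicity for parabolic maps*, Geom. Funct. Anal. 10 (2000), 1554–1578.

[3] V. Ferrari-Dominguez, *Semiclassical measures for quantized elliptic and parabolic symplectic linear maps of the multidimensional torus*, arXiv:2610.26382.

[4] P.-A. Guihéneuf, *Spatial discretizations of generic dynamical systems*, arXiv:1603.06480, §5.5.2.

[5] S. Bezuglyi, O. Karpel, *Invariant measures for Cantor dynamical systems*, arXiv:1904.09666.
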